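\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\expect}{{\mathbb E}}
\DeclareMathOperator{\prob}{{\mathbb P}}
\DeclareMathOperator{\real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qed}{$\square$}

\title{The helical modes of a Brownian vortex filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Flandoli and Gubinelli that the
energy of a random vortex filament is exponentially integrable. It rests on
one observation: apart from the drift, each helical Fourier mode of the
filament is exactly a planar Brownian motion. We also correct the explicit
range of temperatures, which must depend on the drift.
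\end{abstract}

\section{Introduction}

In Chorin's approach to 3-D turbulence \cite{Ch} a thin vortex is a random
curve, weighted by the Boltzmann factor of its kinetic energy $H$. This leads
to measures
\[
d\mu_\beta=Z_\beta^{-1}e^{-\beta H}d\prob,\qquad Z_\beta=\expect e^{-\beta H},
\]
where both signs of $\beta$ are of interest. Continuous models were built by
Lions and Majda \cite{LM} for nearly parallel filaments, and by Flandoli
\cite{Fl} for a Brownian core thickened by a cross section. Flandoli and
Gubinelli \cite{FG} wrote the energy of the latter model as an integral of
squared Fourier modes. Their main theorem
\cite[Theorem~9]{FG}\footnote{All references to \cite{FG}, including the
correction below, are to the arXiv version.} states that $Z_\beta<\infty$ also
for small negative $\beta$, when the core is a Brownian motion plus a drift of
sub-Gaussian total variation.

Their proof uses Jensen's inequality to pass to a single mode, a stochastic
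integral with four real components and a random bracket. The work then lies
in estimating this integral uniformly in the wave vector. This is done twice:
by summing Chernoff bounds for the components, and by linearizing the square
with an auxiliary Gaussian vector. Both arguments use exponential martingales.
One could instead invoke the inequalities for Hilbert space valued martingales
of Pinelis \cite{Pi} or of Kallenberg and Sztencel \cite{KS}, which moves the
estimate into the quoted theorem. The papers \cite{FM,NRT,FGR} study finiteness
and moments of the energy for fractional cores. For the analogous functional of
the Pauli--Fierz model, the recent paper \cite[Section~3.2]{HT} again combines
Jensen's inequality with exponential martingales.

The purpose of this note is to show that the estimate of a single mode can be
dropped altogether. We replace the vector mode by one helical component. This
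does not change the energy, and the martingale part of the new mode is a planar
Brownian motion, whatever the wave vector and the drift. Thus, when the core is
a Brownian motion, \emph{$H$ is an average of exponential random variables
with a common mean}, and the theorem is Jensen's inequality. The only tool
beyond the rules of stochastic integration is L\'evy's characterization of
Brownian motion.

The helical basis is classical in fluid mechanics \cite{Mo,CM,Wa}, and so is,
in probability, the invariance of Brownian motion under adapted rotations. We
have not met their combination, Lemma~\ref{lem:helical}, in the literature.
Closest in spirit is the abstract reduction of vector martingales to planar
ones in \cite{KS}. The use of Jensen's inequality in the wave vector and the
scaling bound (\ref{ends}) are taken from \cite{FG}, but no result of that
paper is assumed.

One point of the original statement needs correction. It is asserted in
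\cite{FG} that the range of admissible negative $\beta$ extends to $-1/(2AT)$
for every drift allowed there, where $A$ depends only on the cross section and
$T$ is the duration of the core. We show by an example that no range
independent of the drift exists, and we give an explicit one which reduces to
that of \cite{FG} for Brownian motion and for bounded drifts.

Section~\ref{sec:model} fixes the notation. The whole proof consists of
Lemma~\ref{lem:helical} and the proof of Theorem~\ref{th:main}; what follows
them concerns only the range of $\beta$. Section~\ref{sec:upper} contains the
example, and with it a short proof of the other temperature bound of
\cite{FG}, that $Z_\beta=\infty$ for large negative $\beta$. The last section
treats the endpoint of the range and the Brownian bridge.

\section{The filament and its energy}
\label{sec:model}

Let $(W_t)$ be a 3-D Brownian motion with respect to a filtration
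$(\mathcal F_t)$, with $W_0=0$, and let $(b_t)$ be progressively measurable
with values in $\R^3$. The \emph{core} is the process
\[
X_t=W_t+\int_0^t b_s\,ds,\quad t\in[0,T],
\qquad\text{where}\quad L\equiv\int_0^T\|b_s\|\,ds<\infty\quad\text{a.s.}
\]
The \emph{cross section} is a finite measure $\rho\ne0$ on $\R^3$ such that
\[
A\equiv\frac1{8\pi}\iint\frac{\rho(dx)\rho(dy)}{\|x-y\|}<\infty .
\]
With $\hat\rho(k)=\int e^{ik\cdot x}\rho(dx)$, set
\[
d\nu(k)\equiv\frac12\,\frac{|\hat\rho(k)|^2}{\|k\|^2}\,\frac{dk}{(2\pi)^3}.
\]
This measure is invariant under $k\mapsto-k$. Its mass is $A$, by the usual
Fourier formula for the Coulomb energy (write $1/(4\pi\|x\|)$ as the time
integral of the heat kernel and use Tonelli's theorem).

We use $\|\cdot\|$ for the Euclidean norm of $\R^3$ and $\mathbb C^3$, and
$u\cdot v=\sum_j u_jv_j$ for the \emph{bilinear} product. The Fourier modes of
the core are the Stratonovich integrals
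\begin{equation}
Y_k\equiv\int_0^Te^{ik\cdot X_t}\circ dX_t
=\int_0^Te^{ik\cdot X_t}\,dX_t+\frac{ik}2\int_0^Te^{ik\cdot X_t}\,dt .
\label{strat}
\end{equation}
Stochastic integrals depending on $k$ are always taken jointly measurable, so
that identities valid a.s.\ for each $k$ can be integrated in $k$. If $p_k$ is
the orthogonal projection on the plane $k^\perp$, the energy and the modified
energy of \cite{FG} are
\[
H\equiv\int d\nu(k)\,\|p_kY_k\|^2,\qquad
\tilde H\equiv\int d\nu(k)\,\|Y_k\|^2 .
\]
We define $\tilde Z_\beta$ and $\tilde\mu_\beta$ as $Z_\beta$ and $\mu_\beta$,
with $\tilde H$ in place of $H$.

\section{Helical analysis}

For almost every $k$, the Gram--Schmidt procedure applied to $p_k(1,0,0)$ and
$p_k(0,1,0)$ gives an orthonormal basis $e_1(k),e_2(k)$ of $k^\perp$. It is
the same for $k$ and $-k$. The helical vector is
\[
h_k\equiv e_1(k)+i\,e_2(k).
\]

\begin{lemma}
\label{lem:helical}
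For each such $k$ the process
\[
B^k_t\equiv\int_0^te^{ik\cdot X_s}\,d(h_k\cdot W_s)
\]
is a standard Brownian motion in $\mathbb C\simeq\R^2$, and
\begin{equation}
H\le\int d\nu(k)\,\big(|B^k_T|+L\big)^2,
\label{helical}
\end{equation}
with equality when $b=0$. Moreover, for a finite constant $D$ depending only
on $\rho$,
\begin{equation}
0\le\tilde H-H\le D\,\|X_T\| .
\label{ends}
\end{equation}
\end{lemma}

PROOF. The process $h_k\cdot W=e_1\cdot W+i\,e_2\cdot W$ is a planar Brownian
motion, and multiplication by $e^{ik\cdot X_s}$ is a rotation $R_s$ of the
plane. So $B^k$ is a continuous martingale with bracket matrix
$\int_0^tR_sR_s^{\top}ds=tI$. By L\'evy's characterization
\cite[Ch.~IV, Theorem~(3.6)]{RY}, a continuous local martingale which starts
at $0$ and has this bracket is a Brownian motion.

Put $y_j=e_j(k)\cdot Y_k$. Since $h_{-k}=h_k$ and $Y_{-k}=\overline{Y_k}$, the
parallelogram law gives
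\[
|h_k\cdot Y_k|^2+|h_{-k}\cdot Y_{-k}|^2
=|y_1+iy_2|^2+|y_1-iy_2|^2=2\,\|p_kY_k\|^2 .
\]
As $\nu$ is even, $H=\int d\nu(k)\,|h_k\cdot Y_k|^2$. Now $h_k\cdot k=0$, so
(\ref{strat}) yields
\[
h_k\cdot Y_k=B^k_T+\int_0^Te^{ik\cdot X_t}\,h_k\cdot b_t\,dt ,
\]
and (\ref{helical}) follows from $|h_k\cdot b_t|=\|p_kb_t\|\le\|b_t\|$.

Finally, the Stratonovich chain rule gives $ik\cdot Y_k=e^{ik\cdot X_T}-1$.
Since $|\hat\rho|\le\rho(\R^3)$, we get
\[
\tilde H-H=\int d\nu(k)\,\frac{|k\cdot Y_k|^2}{\|k\|^2}
\le\frac{\rho(\R^3)^2}{2(2\pi)^3}
\int\frac{|e^{ik\cdot X_T}-1|^2}{\|k\|^4}\,dk .
\]
By rotation and scaling the last integral is $\|X_T\|$ times the finite
constant $\int|e^{ik_1}-1|^2\|k\|^{-4}dk$. \qed

\section{Exponential integrability}

Positive temperatures need no further assumption on the drift.

\begin{corollary}
$H$ and $\tilde H$ are a.s.\ finite, so $\mu_\beta$ and $\tilde\mu_\beta$ are
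well defined for all $\beta\ge0$. If $\expect L^2<\infty$, both energies are
integrable.
\end{corollary}

PROOF. By the lemma,
$H\le\tilde H\le2\int d\nu(k)|B^k_T|^2+2AL^2+D(\|W_T\|+L)$, and the integral
has mean $2AT$. \qed

\medskip
We come to the main theorem.

\begin{theorem}
\label{th:main}
Assume that, for some constants $M$ and $C$,
\begin{equation}
\expect e^{\lambda L}\le Me^{C\lambda^2}\qquad\text{for all }\lambda\ge0,
\label{drift}
\end{equation}
and let
\[
\gamma_*\equiv\frac1{2A\big(\sqrt T+\sqrt{2C}\big)^2}.
\]
Then, for $0\le\gamma<\gamma_*$,
\[
\expect e^{\gamma H}\le\frac M{1-\gamma/\gamma_*},\qquad
\expect e^{\gamma\tilde H}<\infty .
\]
Hence $e^{zH}$ and $e^{z\tilde H}$ are integrable for all complex $z$ with
$\real z<\gamma_*$, both energies have moments of every order, and
$\mu_\beta$, $\tilde\mu_\beta$ are well defined for all $\beta>-\gamma_*$.
\end{theorem}

PROOF. Necessarily $M\ge1$ and $C\ge0$. We may assume $C>0$, since the case
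$C=0$ follows by letting $C\downarrow0$. Write $\tau=\sqrt T$,
$\sigma=\sqrt{2C}$, $\theta=\gamma/\gamma_*$ and $\Phi(r)=e^{\theta r^2/2}$.
For $r\ge0$,
\[
\prob\big(|B^k_T|>\tau r\big)=e^{-r^2/2},\qquad
\prob(L>\sigma r)\le Me^{-r^2/2},
\]
by the lemma and by Markov's inequality with $\lambda=r/\sigma$. So, for both
$U=|B^k_T|/\tau$ and $U=L/\sigma$,
\begin{equation}
\expect\Phi(U)\le1+M\int_0^\infty\Phi'(r)\,e^{-r^2/2}dr
=1+\frac{M\theta}{1-\theta}\le\frac M{1-\theta}.
\label{phi}
\end{equation}
Since $\Phi$ is convex, the same bound holds for their convex combination
$U=(|B^k_T|+L)/(\tau+\sigma)$. By (\ref{helical}) and Jensen's inequality for
the probability measure $\nu/A$,
\[
\expect e^{\gamma H}\le\int\frac{d\nu(k)}A\,
\expect\Phi\Big(\frac{|B^k_T|+L}{\tau+\sigma}\Big)\le\frac M{1-\theta}.
\]
For $\tilde H$, choose conjugate exponents $p,q\in(1,\infty)$ with
$p\gamma<\gamma_*$. By (\ref{ends}),
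\[
\expect e^{\gamma\tilde H}\le\big(\expect e^{p\gamma H}\big)^{1/p}
\big(\expect e^{q\gamma D\|X_T\|}\big)^{1/q},
\]
which is finite because $\|X_T\|\le\|W_T\|+L$ has all exponential moments. The
remaining assertions follow since $H,\tilde H\ge0$. \qed

\begin{remark}
\label{rem:compare}
Assumption (\ref{drift}) is exactly that of \cite[Theorem~9]{FG}. That theorem
asserts the existence of some $\gamma_*>0$ and gives the range of the Gibbs
measures as $\beta\ge-\gamma_*$. Any positive number below our $\gamma_*$
meets this requirement; Section~\ref{sec:comments} shows that $\gamma_*$
itself does.

If $\expect e^{cL^2}<\infty$ for all $c$, for instance if $b$ is bounded, then
(\ref{drift}) holds for every $C>0$ with a suitable $M$, because
$\lambda L\le C\lambda^2+L^2/(4C)$. We then obtain integrability for all
$\gamma<1/(2AT)$, the value given in \cite{FG}. There this value is claimed
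under (\ref{drift}) alone, but in the derivation the bound $AL^2$ on the energy
of the drift loses its square. Theorem~\ref{th:upper}(ii) shows that the claim
fails in that generality.
\end{remark}

\subsection{Obstructions to large $\gamma$}
\label{sec:upper}

A core which winds $N$ times around a circle carries an energy of order
$N^2$. Let $c(s)=(\cos s-1,\sin s,0)$ and, for real $N$, let $H_N$ be the
energy of the core $X_t=W_t+c(Nt)$. Its drift $b_t=Nc'(Nt)$ has norm $|N|$.

\begin{lemma}
\label{lem:winding}
There are $\kappa,N_0>0$, depending only on $\rho$ and $T$, such that
$\expect H_N\ge\kappa N^2$ for all $N\ge N_0$.
\end{lemma}

PROOF. In (\ref{strat}) the last term is annihilated by $p_k$ and the $dW$
integral has mean zero. Hence
\[
\frac1N\expect[p_kY_k]
=p_k\int_0^Te^{-\|k\|^2t/2}\,e^{ik\cdot c(Nt)}c'(Nt)\,dt .
\]
As $N\to\infty$, the Riemann--Lebesgue lemma allows us to replace the periodic
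factor by its mean
\[
J(k)=\frac1{2\pi}\int_0^{2\pi}e^{ik\cdot c(s)}c'(s)\,ds .
\]
The circle is closed, so $k\cdot J(k)=0$ and $p_kJ(k)=J(k)$. The function $J$
is real analytic and $\partial_{k_1}J_2(0)=i/2$, so $J\ne0$ almost everywhere.
From $\expect\|p_kY_k\|^2\ge\|\expect p_kY_k\|^2$ and Fatou's lemma we
conclude that
\[
\liminf_{N\to\infty}\frac{\expect H_N}{N^2}\ge
\int d\nu(k)\,\|J(k)\|^2\Big(\int_0^Te^{-\|k\|^2t/2}dt\Big)^2>0 .
\]
This proves the lemma. \qed

\begin{theorem}
\label{th:upper}
Let $\kappa$ be as in Lemma~\ref{lem:winding}.
\begin{itemize}
\item[(i)] If $(X_t)$ is a Brownian motion, then
$\expect e^{\gamma H}=\expect e^{\gamma\tilde H}=\infty$ for
$\gamma>T/(2\kappa)$.
\item[(ii)] For every $C>0$ there is a drift satisfying (\ref{drift}) with
$M=2$ such that $\expect e^{\gamma H}=\expect e^{\gamma\tilde H}=\infty$ for
$\gamma\ge T^2/(4\kappa C)$.
\end{itemize}
\end{theorem}

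PROOF. It is enough to consider $H$. Each $Y_k$ is the limit in probability of
trapezoidal Riemann sums along the path. It therefore remains the same
functional of the path after an absolutely continuous change of law, or after
conditioning on an $\mathcal F_0$-measurable variable.

(i) The Cameron--Martin formula for the shift $t\mapsto c(Nt)$, followed by
Jensen's inequality, gives for $N\ge N_0$
\[
\expect e^{\gamma H}
=\expect\exp\Big(\gamma H_N-N\int_0^Tc'(Nt)\cdot dW_t-\frac{N^2T}2\Big)
\ge e^{(\gamma\kappa-T/2)N^2}.
\]
Let $N\to\infty$.

(ii) Take $X_t=W_t+c(Nt)$, where now $N$ is a centered Gaussian variable of
variance $2C/T^2$, independent of $W$ and $\mathcal F_0$-measurable. Then
$L=T|N|$ and $\expect e^{\lambda L}\le2e^{C\lambda^2}$. By Jensen's inequality
conditionally on $N$,
\[
\expect e^{\gamma H}\ge\expect\big[e^{\gamma\kappa N^2}1_{\{N\ge N_0\}}\big],
\]
which is infinite when $\gamma\kappa\ge T^2/(4C)$. \qed

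\begin{remark}
Part (i) is \cite[Theorem~12]{FG}, obtained there through spherical averages,
the stochastic area and a skew-product representation. Part (ii) excludes the
value $1/(2AT)$ as soon as $C>AT^3/(2\kappa)$. It also shows that the decay of
our $\gamma_*$ like $1/C$, as $C\to\infty$, has the correct order.
\end{remark}

\section{Further comments}
\label{sec:comments}

The two comments below refine the constant and are not needed for
Theorem~\ref{th:main}. For a random variable $U\ge0$ let
\[
\ell(U)\equiv\inf\big\{r>0:\ \expect e^{U^2/(2r^2)}<\infty\big\}.
\]
The convexity argument following (\ref{phi}) shows that
$\ell(U+V)\le\ell(U)+\ell(V)$, and (\ref{phi}) itself that
$\ell(L)\le\sqrt{2C}$.

\paragraph{The endpoint.}
The value $\beta=-\gamma_*$, which the argument of \cite{FG} does not reach
even for $b=0$, is also admissible. To see this we use a supermartingale of a
classical type (compare \cite{RS,KS,Pi}). Since $\nu$ gives no mass to planes,
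\[
a\equiv\max_{u\in\R^3,\ \|u\|=1}\int d\nu(k)\,\|p_ku\|^2
\quad\text{satisfies}\quad 0<a<A .
\]
Let $Q_t=\int d\nu(k)|B^k_t|^2$. It\^o's formula and the stochastic Fubini
theorem, which applies because $\nu$ is finite and $\expect|B^k_t|^2=2t$, give
\[
dQ_t=2A\,dt+2\,v_t\cdot dW_t,\qquad
v_t=\real\int d\nu(k)\,\overline{B^k_t}\,e^{ik\cdot X_t}h_k .
\]
For real $u$ we have $|h_k\cdot u|=\|p_ku\|$, so $\|v_t\|^2\le aQ_t$ by the
Cauchy--Schwarz inequality. For $\varepsilon>0$, the positive process
\[
F_t=(t+\varepsilon)^{-A/a}\exp\frac{Q_t}{2a(t+\varepsilon)}
\qquad\text{has drift}\qquad
F_t\,\frac{\|v_t\|^2-aQ_t}{2a^2(t+\varepsilon)^2}\le0 .
\]
Thus $\expect F_T\le F_0$, and $\varepsilon\downarrow0$ gives
$\ell(\sqrt{Q_T})\le\sqrt{aT}$. By (\ref{helical}),
$\sqrt H\le\sqrt{Q_T}+\sqrt A\,L$, whence
\begin{equation}
\ell(\sqrt H)\le\sqrt{aT}+\sqrt{2AC}<(2\gamma_*)^{-1/2}.
\label{better}
\end{equation}
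So $\expect e^{\gamma H}<\infty$ for some $\gamma>\gamma_*$, and H\"older's
inequality extends this to $\tilde H$ as before. If $C$ can be taken
arbitrarily small, as in Remark~\ref{rem:compare}, then
$\ell(\sqrt H)\le\sqrt{aT}$ and all $\beta\ge-1/(2AT)$ are admissible.

\paragraph{Brownian bridge.}
The range $\beta\ge-1/(2AT)$ is also correct for the principal closed core
of \cite{FG}, the Brownian bridge from $0$ to $0$ in time $T$. Here
$\tilde H=H$ by (\ref{ends}). Let $H_I$ be the energy obtained by restricting
the integral (\ref{strat}) to an interval $I$. For $t<T$ the law of the bridge
on $[0,t]$ has the bounded density
\[
\Big(\frac T{T-t}\Big)^{3/2}e^{-\|X_t\|^2/(2(T-t))}
\]
with respect to Wiener measure. So (\ref{better}) with $C=0$ gives
$\ell(\sqrt{H_{[0,t]}})\le\sqrt{at}$. Time reversal preserves the law of the
bridge and only changes the sign of trapezoidal sums, so
$H_{[T-\varepsilon,T]}$ has the law of $H_{[0,\varepsilon]}$. By the triangle
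inequality in $L^2(\nu)$,
\[
\ell(\sqrt H)\le\ell\big(\sqrt{H_{[0,T-\varepsilon]}}\big)
+\ell\big(\sqrt{H_{[T-\varepsilon,T]}}\big)
\le\sqrt{a(T-\varepsilon)}+\sqrt{a\varepsilon}.
\]
Letting $\varepsilon\downarrow0$ we find $\ell(\sqrt H)\le\sqrt{aT}<\sqrt{AT}$,
which proves the claim.

\end{document}
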